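# A short proof of the Lagacé–Lynch foliation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagacé and Lynch proved that every metric close to the product metric on $\mathbb R^k\times\mathbb S^{n-k}$ has a canonical foliation by spheres with quasi-parallel mean curvature. We prove their theorem with a single contraction in $C^{2,\gamma}$, using the isometries of the cylinder as parameters. Smoothness of the leaves, the higher-order estimates and the foliation property all follow by differentiating the fixed point in these parameters. The only elliptic estimate needed is the Schauder estimate for the Laplacian of the round sphere.

## 1. The theorem

Let $1\le k<n$ and $m=n-k$. Let $S$ be the unit $m$-sphere, and let $g_0$ be the product metric on $M=\mathbb R^k\times S$. The graph of $u:S\to\mathbb R^k$ is $\Sigma_u=\{(u(\omega),\omega):\omega\in S\}$. We write $\|\cdot\|_{j,\gamma}$ for the $C^{j,\gamma}$ norm on $S$ or on $(M,g_0)$, taken to be invariant under isometries.

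Let $\Sigma$ be a closed $C^2$ submanifold of codimension $k$ in $(M,g)$. Its normal Laplacian $-\Delta^\perp$ has eigenvalues $0\le\lambda_1\le\lambda_2\le\dots\to\infty$ and an $L^2$-orthonormal basis of eigensections $e_r\in W^{1,2}(N\Sigma)$, characterized by
$$\int_\Sigma g(\nabla^\perp V,\nabla^\perp e_r)=\lambda_r\int_\Sigma g(V,e_r)\qquad\text{for all }V\in W^{1,2}(N\Sigma).\tag{1}$$
Following [LL], $\Sigma$ has *quasi-parallel mean curvature* (QPMC) if its mean curvature vector lies in $\operatorname{span}\{e_r:\lambda_r<\lambda_{k+1}\}$.

**Theorem 1** (Lagacé–Lynch [LL, Theorem 1.2]). *Fix an integer $\ell\ge3$ and $\gamma\in(0,1)$. For every $\delta>0$ that is sufficiently small depending on $n,\ell,\gamma$, there is $\varepsilon=\varepsilon(n,\ell,\gamma,\delta)>0$ with the following property. If $g$ is a smooth metric on $M$ with $\|g-g_0\|_{\ell-1,\gamma}\le\varepsilon$, then $M$ has a unique smooth foliation by embedded $m$-spheres, each of which has QPMC and is $\delta$-close to some $\{z\}\times S$ in the graphical $C^{\ell,\gamma}$ sense.*

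We prove it in the following more precise form.

**Theorem 2.** *Fix $\ell\ge3$ and $\gamma\in(0,1)$. There are $\rho,\varepsilon_0,C>0$, depending only on $n,\ell,\gamma$, such that the following hold for every smooth metric $g$ with $\varepsilon:=\|g-g_0\|_{\ell-1,\gamma}\le\varepsilon_0$.*

*(a) For each $z\in\mathbb R^k$ there is exactly one $u_z\in C^{2,\gamma}(S;\mathbb R^k)$ with mean zero and $\|u_z\|_{2,\gamma}\le\rho$ such that $\Sigma_{z+u_z}$ has QPMC.*

*(b) The map $(z,\omega)\mapsto u_z(\omega)$ is smooth, and $\|u_z\|_{\ell,\gamma}\le C\varepsilon$.*

*(c) The map $\Phi(z,\omega)=(z+u_z(\omega),\omega)$ is a diffeomorphism of $M$.*

Parts (b) and (c) give the foliation of Theorem 1 as soon as $C\varepsilon\le\delta$. For uniqueness, suppose $\Sigma_{z+v}$ has QPMC and $\|v\|_{\ell,\gamma}\le\delta$, and let $\bar v$ be the mean of $v$. For small $\delta$ we have $\|v-\bar v\|_{2,\gamma}\le\rho$. By (a), $\Sigma_{z+v}$ is then the leaf with parameter $z+\bar v$.

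### Previous work

For $k=1$, QPMC means constant mean curvature, and the foliation is due to Hamilton [H]. For general $k$, the only earlier proof I know is that of [LL], which applies the implicit function theorem in $C^{\ell,\gamma}$. From it I keep the use of mean-zero graphs and of translations of the metric. In [LL, §5] the result is applied to bubblesheet regions by patching local foliations; that application is not revisited here.

### What is new

The contribution is the proof, which removes four parts of the argument in [LL].

| In [LL] | Here |
|---|---|
| Regularity of eigensections by approximation, Sobolev iteration and Schauder theory for systems, followed by bootstrapping for the leaves (Lemma 2.1, Proposition 4.7) | No bootstrapping. All higher regularity follows from the symmetry identity (8). |
| Smooth dependence of the spectral projection, via a variational problem on a Grassmannian (§2.2) | The contour integral (4). |
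| Variation formulae for the mean curvature, normal Laplacian and spectral projection (§3, Appendix A) | Not needed. The linearization is read off from (3). |
| A quasi-parallel frame and a volume weight, used to remove the cokernel (Lemma 4.1 to Lemma 4.3) | Subtract the mean. |

We also obtain uniqueness in a $C^{2,\gamma}$ ball rather than a $C^{\ell,\gamma}$ ball. No result of [LL] is used.

Two classical ideas enter. The first is the Riesz projection, together with the fact that nearby projections have equal rank [K]. The second is the "parameter trick" of obtaining regularity from the implicit function theorem and a group action. It was used for parabolic equations by Angenent [A], and on symmetric spaces by Escher and Simonett [ES].

## 2. Notation and two standard facts

Let $D$ denote the Levi-Civita connection of $g_0$ or of $S$, and $\Delta$ the Laplacian of $S$. Write $C^{j,\gamma}=C^{j,\gamma}(S;\mathbb R^k)$, complexified when necessary. Let $Pv$ be the mean of $v$, regarded as a constant map, and put
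$$X=\{u\in C^{2,\gamma}:Pu=0\}.$$

Let $Y_\alpha$ run over the rotation fields $x_a\partial_b-x_b\partial_a$, $a<b$, on $S$. They are divergence free and commute with $\Delta$. Every tangent vector $\xi$ satisfies $\xi=\sum_\alpha\langle\xi,Y_\alpha\rangle Y_\alpha$.

**Schauder theory on the round sphere** (see [B, Appendix]). The operator $\Delta$ is an isomorphism from $X$ onto the mean-zero maps in $C^{0,\gamma}$. If $\zeta\in\mathbb C$ is not an eigenvalue of $-\Delta$, then $\zeta+\Delta:C^{2,\gamma}\to C^{0,\gamma}$ is an isomorphism. This applies when $|\zeta|=\frac12$, since the least positive eigenvalue is $m\ge1$.

Let $C^{-1,\gamma}$ be the Banach space of distributions $f+\operatorname{div}F$ with $f,F$ of class $C^{0,\gamma}$, with the quotient norm. For $|\zeta|=\frac12$, the bounded operator
$$\zeta+\Delta:C^{1,\gamma}\to C^{-1,\gamma}$$
is also an isomorphism. It is injective by pairing with spherical harmonics, and $f+\operatorname{div}F$ has the preimage
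$$(\zeta+\Delta)^{-1}f+\sum_\alpha Y_\alpha(\zeta+\Delta)^{-1}\langle F,Y_\alpha\rangle .$$

**Composition.** Let $f$ be a smooth fibre-preserving map between open subsets of vector bundles over $S$. Then $v\mapsto f(v)$ is a smooth map on $C^{0,\gamma}$ sections, and its derivatives are computed pointwise. Indeed, with primes denoting fibre derivatives,
$$f(v+w)-f(v)-f'(v)w=\int_0^1(1-s)f''(v+sw)[w,w]\,ds .$$
The right side is $O(\|w\|_{0,\gamma}^2)$ in $C^{0,\gamma}$ as $w\to0$, and the same argument applies to $f',f'',\dots$. Finite-dimensional parameters can be included as constant sections.

## 3. QPMC as a fixed point equation

Identify $T_{(z,\omega)}M$ with $\mathbb R^k\oplus T_\omega S$. For a smooth symmetric 2-tensor $\eta$ on $M$ and $u\in X$, put
$$\eta[u](\omega)=(\eta,D\eta)(u(\omega),\omega).$$
This is a section of a fixed vector bundle over $S$. Let $J$ be the Banach space of $C^{0,\gamma}$ sections of that bundle.

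**Proposition 3.** *There are a neighbourhood $\mathcal O$ of $(0,0)$ in $X\times J$ and a smooth map $\mathcal N:\mathcal O\to X$ with*
$$\mathcal N(0,0)=0,\qquad \partial_u\mathcal N(0,0)=0,$$
*and with the following property. Whenever $g=g_0+\eta$ is a smooth metric and $(u,\eta[u])\in\mathcal O$,*
$$\Sigma_u\text{ has QPMC for }g\iff u=\mathcal N(u,\eta[u]).$$

*Proof.* **Step 1: the geometry of a graph.** In local coordinates on $S$, the graph $\Sigma_u$ has tangent vectors $\tau_i=(\partial_iu,\partial_i)$ and metric $h_{ij}=g(\tau_i,\tau_j)$. The map $\theta(y,\xi)=y-du(\xi)$ has kernel $T\Sigma_u$, so it identifies normal fields with maps $v:S\to\mathbb R^k$. Writing $\hat v=(v,0)$, the normal field corresponding to $v$ is
$$\hat v^\perp=\hat v-h^{jl}g(\hat v,\tau_l)\tau_j .$$

Let $\nabla$ be the Levi-Civita connection of $g$. The tensor $\Gamma=\nabla-D$ is a smooth pointwise function of $(\eta,D\eta)$ and vanishes when $D\eta=0$. Applying $\theta$ to $\nabla_{\tau_i}\tau_j$ and to $\nabla_{\tau_i}\hat v^\perp$ gives the second fundamental form, mean curvature and normal connection:
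$$A_{ij}=D^2_{ij}u+\theta\,\Gamma(\tau_i,\tau_j),\qquad H=h^{ij}A_{ij},$$
$$\nabla_i^\perp v=\partial_iv+K_iv,\qquad K_iv=\theta\,\Gamma(\tau_i,\hat v)-h^{jl}g(\hat v,\tau_l)A_{ij}.$$

Define a matrix function $B$ by $(Bv\cdot w)\,d\mathrm{vol}_S=g(\hat v^\perp,\hat w^\perp)\,d\mathrm{vol}_h$. The $L^2$ product and the Dirichlet form of normal fields become
$$(v,w)_\Sigma=\int_S Bv\cdot w,\qquad \langle Lv,w\rangle=\int_S h^{ij}\,B(\partial_iv+K_iv)\cdot(\partial_jw+K_jw).\tag{2}$$
The second formula defines a bounded operator $L:C^{1,\gamma}\to C^{-1,\gamma}$.

The tensors $H,h^{-1},B,K$ are smooth pointwise functions of $du$, $D^2u$ and $p=\eta[u]$. We use the same formulae to define them for *all* small $(u,p)\in X\times J$, whether or not $p$ comes from a metric. By the composition fact, they depend smoothly on $(u,p)$ in $C^{0,\gamma}$. Hence $L$ depends smoothly on $(u,p)$ in operator norm.

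At $(0,0)$ we have $B=1$ and $L=-\Delta$. When $p=0$ we have $\Gamma=0$ and $h=g_S+du\cdot du$, so
$$H(u,0)=h^{ij}D^2_{ij}u=\Delta u+O(\|u\|_{2,\gamma}^3)\quad\text{in }C^{0,\gamma}.\tag{3}$$

**Step 2: the spectral projection.** By §2 and compactness of the circle, $\zeta B-L:C^{1,\gamma}\to C^{-1,\gamma}$ is invertible for all $|\zeta|=\frac12$ and all $(u,p)$ in a neighbourhood $\mathcal O$ of $(0,0)$. Since inversion is smooth,
$$Q(u,p)=\frac1{2\pi i}\oint_{|\zeta|=1/2}(\zeta B-L)^{-1}B\,d\zeta\tag{4}$$
is a smooth family of bounded operators on $C^{0,\gamma}$. They are real, by the symmetry of the contour. Pairing with spherical harmonics gives $Q(0,0)=P$. Shrink $\mathcal O$ so that $\|Q-P\|<1$ on it.

Now suppose $p=\eta[u]$. Given $f\in C^{0,\gamma}$, let $v=(\zeta B-L)^{-1}Bf$. By density, the equation $(\zeta B-L)v=Bf$ may be tested against $e_r\in W^{1,2}$. By (1) and (2), this gives
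$$(\zeta-\lambda_r)(v,e_r)_\Sigma=(f,e_r)_\Sigma .$$
As $f$ is arbitrary, no $\lambda_r$ equals $\frac12$. By Cauchy's formula, $(Qf,e_r)_\Sigma$ equals $(f,e_r)_\Sigma$ if $\lambda_r<\frac12$, and equals $0$ otherwise.

Thus $Q$ is the restriction, to the dense subspace $C^{0,\gamma}\subset L^2$, of the orthogonal projection onto the finite-dimensional space
$$E=\operatorname{span}\{e_r:\lambda_r<\tfrac12\}.$$
In particular $Q^2=Q$ and $\operatorname{im}Q=E$. Since $\|Q-P\|<1$, the projection $P$ is injective on $\operatorname{im}Q$, and $Q$ is injective on $\operatorname{im}P$. So $\dim E=k$, which means $\lambda_k<\frac12<\lambda_{k+1}$. Therefore $\Sigma_u$ has QPMC if and only if $(1-Q)H=0$.

**Step 3: the equation.** Define
$$\mathcal N(u,p)=u-\Delta^{-1}(1-P)(1-Q)H .$$
This is a smooth map $\mathcal O\to X$. From (3) and $Q(u,0)=P+O(\|u\|)$ we get $\mathcal N(u,0)=O(\|u\|^2)$. Hence $\mathcal N(0,0)=0$ and $\partial_u\mathcal N(0,0)=0$.

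Finally, let $p=\eta[u]$ and $w=(1-Q)H$. The equation $u=\mathcal N(u,p)$ says that $w=Pw$. Since $Qw=0$, this is the same as $w=(P-Q)w$. Because $\|P-Q\|<1$, it holds if and only if $w=0$. ∎

## 4. Proof of Theorem 2

Put $\eta=g-g_0$. Constants $C$ depend only on $n,\ell,\gamma$, and $\varepsilon_0$ is taken small in terms of them.

**Step 1: move the metric by isometries.** An element $t=(z,R)$ of $G=\mathbb R^k\times SO(m+1)$ acts on $M$ by
$$t(y,\omega)=(z+y,R\omega),$$
and $t^*g=g_0+t^*\eta$. Derivatives in $t$ are taken in the standard coordinates of $\mathbb R^k$ and in a fixed finite family of relatively compact charts covering $SO(m+1)$.

Define $p:G\times X\to J$ by $p(t,u)=(t^*\eta)[u]$. Its value at $\omega$ is the pullback by $R$ of
$$(\eta,D\eta)(z+u(\omega),R\omega).$$
Note that $R$ does not act on the argument of $u$. Since $\eta$ is smooth, the composition fact shows that $p$ is smooth. Moreover,
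$$\|\partial_t^a\partial_u^bp(t,u)\|\le C\varepsilon\qquad\text{for }0\le a+b\le\ell-2,\quad\|u\|_{2,\gamma}\le1.\tag{5}$$

To check (5), apply the derivative to $w_1,\dots,w_b\in X$. The result is a finite sum of contractions of
$$D^i\eta(z+u(\omega),R\omega),\qquad i\le a+b+1\le\ell-1,$$
with $w_1(\omega),\dots,w_b(\omega)$ and with fixed smooth tensors depending on $(R,\omega)$. Each such $D^i\eta$ has $C^{0,\gamma}$ norm at most $C\varepsilon$. The maps $\omega\mapsto(z+u(\omega),R\omega)$ are uniformly Lipschitz, so (5) follows.

**Step 2: contract.** Choose $\rho\in(0,1]$ so that the set $\{\|u\|\le\rho,\ \|p\|\le\rho\}$ lies in $\mathcal O$, and so that on this set $\|\partial_u\mathcal N\|\le\frac14$ and the derivatives of $\mathcal N$ of order at most $\ell-2$ are bounded. Let $X_\rho$ be the closed ball of radius $\rho$ in $X$. For $u\in X_\rho$ put
$$T(t,u)=\mathcal N(u,p(t,u)).$$

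By (5) and the chain rule, $T$ is well defined, its derivatives of order at most $\ell-2$ are bounded by $C$, and
$$\begin{gathered}\|T(t,0)\|\le C\varepsilon<\tfrac\rho2,\qquad \|\partial_uT\|\le\tfrac14+C\varepsilon\le\tfrac12,\\ \|\partial_t^aT\|\le C\varepsilon\quad(1\le a\le\ell-2).\end{gathered}\tag{6}$$
The bound on $\partial_uT$ uses (5) with $b=1$, which is allowed because $\ell\ge3$.

So $T(t,\cdot)$ is a contraction of $X_\rho$ into itself. Its unique fixed point $U(t)$ satisfies $\|U(t)\|\le2\|T(t,0)\|<\rho$. Since $\|(1-\partial_uT)^{-1}\|\le2$, the implicit function theorem shows that $U:G\to X$ is smooth.

Differentiating $U(t)=T(t,U(t))$ to order $a\ge1$ gives
$$(1-\partial_uT)\,\partial_t^aU=\partial_t^aT+\cdots,$$
where each omitted term is a derivative of $T$ of order at most $a$, applied to one or more factors $\partial_t^iU$ with $1\le i<a$. By (6) and induction,
$$\|\partial_t^aU(t)\|_{2,\gamma}\le C\varepsilon\qquad(0\le a\le\ell-2).\tag{7}$$

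The map $t:(M,t^*g)\to(M,g)$ is an isometry. Proposition 3 therefore says:

> $U(t)$ is the only $u\in X_\rho$ for which $t(\Sigma_u)$ has QPMC in $(M,g)$.

Taking $t=(z,\mathrm{Id})$ proves (a), with $u_z=U(z,\mathrm{Id})$.

**Step 3: use the rotations.** The map $(z,R)$ sends $\Sigma_{u_z\circ R}$ onto $\Sigma_{z+u_z}$, which has QPMC. Also $u_z\circ R\in X_\rho$. By the uniqueness just stated,
$$U(z,R)=u_z\circ R.\tag{8}$$

Fix $\omega_0\in S$. Then $u_z(R\omega_0)=U(z,R)(\omega_0)$ is a smooth function of $(z,R)$. Since $R\mapsto R\omega_0$ is a surjective submersion $SO(m+1)\to S$, the map $(z,\omega)\mapsto u_z(\omega)$ is smooth.

Let $R_\alpha(s)$ be the flow of $Y_\alpha$. In (8), take $R=R_{\alpha_1}(s_1)\cdots R_{\alpha_a}(s_a)$ and apply $\partial_{s_1}\cdots\partial_{s_a}$ at $s=0$. By (7),
$$\|Y_{\alpha_a}\cdots Y_{\alpha_1}u_z\|_{2,\gamma}\le C\varepsilon\qquad(0\le a\le\ell-2).$$
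The identity $\operatorname{grad}v=\sum_\alpha(Y_\alpha v)Y_\alpha$ gives
$$\|v\|_{j+1,\gamma}\le C\Big(\|v\|_{j,\gamma}+\sum_\alpha\|Y_\alpha v\|_{j,\gamma}\Big)\qquad(2\le j<\ell).$$
Applying this $\ell-2$ times yields $\|u_z\|_{\ell,\gamma}\le C\varepsilon$. This proves (b).

**Step 4: use the translations.** By (7) with $a=1$, we have $|\partial_zu_z(\omega)|\le C\varepsilon\le\frac12$ everywhere. For each $\omega$, the map $z\mapsto z+u_z(\omega)$ is thus the identity plus a contraction of $\mathbb R^k$. It is therefore bijective and has invertible differential. Since $\Phi$ is smooth and preserves $\omega$, it too is bijective with invertible differential. This proves (c). ∎

**Remark.** Solving in $C^{2,\gamma}$ also avoids a loss of derivatives. The mean curvature contains $Dg(u(\cdot),\cdot)$, whose derivative in $u$ contains $D^2g$. A contraction in the $C^{\ell,\gamma}$ norm would call for a $C^{\ell-2,\gamma}$ bound on $D^2g$, one derivative more than Theorem 1 assumes. The contraction above needs only a $C^{0,\gamma}$ bound on $D^2g$, and (8) recovers the full $C^{\ell,\gamma}$ estimate from the stated hypothesis.
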